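# Extended Gravity Constraints from Black Hole Shadows at All Orders and Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We constrain the shadows of rotating black holes whose metric contains two arbitrary radial functions. The null energy condition alone is shown to place the shadow between two Kerr shadows. The outer one has the same mass and angular momentum, and the inner one has the same horizon area and rotation parameter. Both bounds are sharp, hold at every inclination, and involve no expansion in the spin or in the deviation from Kerr. They imply $\frac{27}{16}A_H\le A_{sh}\le\pi(27M^2-3a^2\cos^2\theta_i)$ for the horizon and shadow areas. For this class of metrics, this proves a conjecture of Vertogradov and the horizon–shadow–mass inequalities conjectured by Feng and Lü.

**Keywords:** general relativity; extended gravity; black hole shadow; null energy condition

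## 1. Introduction

General relativity (GR) has many proposed extensions, and observations must decide among them. Alexeyev and Prokopov [1] collected constraints on such models at scales ranging from galaxy clusters to colliders. We improve their constraint from black hole (BH) shadows, the scale probed by the Event Horizon Telescope [2,3].

In [1] a deviation from the Kerr metric is described by the mass function

$$m(r)=M-\frac{q}{2r}-\frac{C_3}{2r^2}-\dots \tag{1}$$

The series is cut after $C_3$, and shadows are compared for selected coefficients. Shadows of equal size are found to differ in shape by about 2%, so a test would need far better resolution than is available. More systematic expansions have been developed since [4]. A truncated expansion, however, cannot say which shadows are allowed for a whole class of theories.

Without rotation, energy conditions answer this question. Lü and Lyu [5] conjectured a chain of inequalities that includes

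$$\tfrac{3\sqrt3}{2}R_H\le R_{sh}\le3\sqrt3M, \tag{2}$$

where $R_H$ and $R_{sh}$ are the horizon and shadow radii. In spherical symmetry Yang and Lü [6] proved the upper bound from the weak and strong energy conditions. Vertogradov [7] treated metrics with one free function under the weak condition. Hod [8] obtained the lower bound from the weak condition, and Fu and Song [9] extended it to higher dimensions. Further spherical bounds are given in [10], where rotation is left for future work.

Feng and Lü [11] conjectured that the chain survives rotation, with $R_H=\sqrt{A_H/4\pi}$ and with $R_{sh}$ the horizontal half-width of the shadow. They tested it on exact solutions, relying on numerical sampling at general inclination even for Kerr. Vertogradov [7] conjectured that, under suitable energy conditions, the shadow of a rotating BH cannot exceed the Kerr shadow of the same mass.

We consider the rotating counterpart of the general static spherical metric, which contains (1) to all orders. Our only dynamical assumption is the null energy condition (NEC) in its geometric form, $R_{\mu\nu}k^\mu k^\nu\ge0$ for null $k$. We prove that the shadow $S$ satisfies

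$$\boxed{\,S_{\rm Kerr}(M_H,a,\theta_i)\ \subseteq\ S\ \subseteq\ S_{\rm Kerr}(M,a,\theta_i)\,} \tag{3}$$

Here $\theta_i$ is the inclination, $a=J/M$, and $M_H$ is the mass of the Kerr BH with the same $a$ and the same horizon area. Even at $a=0$ this removes the assumption of non-negative energy density made in [6–9], as well as the strong energy condition used in [6].

Section 2 gives the shadow edge in closed form, and Section 3 turns the NEC into two differential inequalities. Sections 4 and 5 prove the two halves of (3). Section 6 derives (2) and the area bounds. Section 7 applies the results to extended gravity, and Section 8 summarises them. We set $G=c=1$.

## 2. Black hole shadows: the edge at all orders

We start from the metric [11,12]

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\Sigma\Big(\frac{dx^2}{\Delta}+d\theta^2\Big), \tag{4}$$

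where $\Sigma=r^2+a^2\cos^2\theta$ and $a\ge0$. The functions $\Delta(x)$ and $r(x)>0$ are $C^2$ on $[x_H,\infty)$, with $\Delta(x_H)=0$ and $\Delta>0$ for $x>x_H$. A prime denotes $d/dx$. Asymptotic flatness means

$$r=x+O(x^{-1}),\quad r'=1+O(x^{-2}),\quad \Delta=x^2-2Mx+O(1),\quad \Delta'=2x-2M+o(1). \tag{5}$$

At $a=0$, Eq. (4) is the general static spherical metric. For $r=x$ and $\Delta=r^2-2m(r)r+a^2$ it is the Gürses–Gürsey metric [13] used in [1]. It also contains the Kerr–Sen solution. We write

$$r_H=r(x_H),\qquad A_H=4\pi(r_H^2+a^2),\qquad M_H=\frac{r_H^2+a^2}{2r_H}.$$

Null geodesics of (4) separate [11,14,15]. Let $(\alpha,\beta)$ be the image coordinates of a distant observer [16], oriented so that a photon of unit energy has angular momentum $\xi=\alpha\sin\theta_i$. Introduce polar coordinates by

$$\alpha=a\sin\theta_i+\varrho\cos\psi,\qquad \beta=\varrho\sin\psi .$$

The separation constant is then $\varrho^2$, and the radial equation reads

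$$\Sigma^2\Big(\frac{dx}{d\lambda}\Big)^2=\mathcal R=(r^2+c)^2-\varrho^2\Delta,\qquad c=a^2-a\xi=a^2\cos^2\theta_i-a\varrho\sin\theta_i\cos\psi. \tag{6}$$

A ray traced back from the observer reaches the horizon exactly when $\mathcal R>0$ for all $x>x_H$. Since $r^2+c$ is positive at infinity and cannot vanish while $\mathcal R>0$, this means $\varrho\sqrt\Delta<r^2+c$. The shadow $S$ is the closure of the set of such image points. Its edge is therefore

$$\frac1{\varrho(\psi)}=\max_{x\ge x_H}\frac{\sqrt\Delta+a\sin\theta_i\cos\psi}{r^2+a^2\cos^2\theta_i}. \tag{7}$$

The maximum is attained and positive, because the ratio tends to zero from above at infinity. Each $x$ contributes a convex region bounded by a conic with focus $\varrho=0$, so $S$ is convex. Eq. (7) remains valid when there are several families of photon orbits.

We also need a second form of (7). Define

$$\Gamma(\nu)=\max_{x\ge x_H}\frac{\sqrt\Delta-\nu}{r^2}. \tag{8}$$

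A point with $\varrho>0$ lies inside, on, or outside the edge according as $\varrho\,\Gamma(c/\varrho)$ is less than, equal to, or greater than 1.

Quantities of the Kerr metric with mass $\mu\ge a$ and the same $a$ carry the subscript $\mu$. Thus $\Delta_\mu(r)=r^2-2\mu r+a^2$, with larger root $r_+(\mu)$. Setting $\eta=\varrho^2-(\xi-a)^2$, we have

$$\mathcal R_\mu=r^4+(a^2-\xi^2-\eta)r^2+2\mu\varrho^2r-a^2\eta,\qquad \beta^2=\eta+(a^2-\alpha^2)\cos^2\theta_i .$$

If $\eta<0$, then $\xi^2\le\alpha^2<a^2$, and $\mathcal R_\mu$ has no positive root. This recovers the known fact that $\eta\ge0$ on a Kerr edge. Since $c^2=a^2(\varrho^2-\eta)$,

$$|c|/\varrho\le a\quad\text{on every Kerr edge.} \tag{9}$$

## 3. Null energy condition: two inequalities

The NEC will be used only in the equatorial plane outside the horizon.

The null vector $l=\Delta^{-1}[(r^2+a^2)\partial_t+a\partial_\phi]+\partial_x$ is geodesic, affinely parametrised and shear-free. Its expansion is $h=\partial_x\Sigma/\Sigma$, and its twist vanishes on the equator. There the Raychaudhuri equation gives $R_{\mu\nu}l^\mu l^\nu=-h'-h^2/2=-2r''/r$. With (5), the first inequality is

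$$r''\le0,\qquad\text{and hence}\qquad r'\ge1. \tag{10}$$

For the azimuthal directions take $a>0$; the final formula extends to $a=0$ by continuity. Put

$$p=a\cos\theta,\quad Y=a^2-p^2,\quad j=\partial_p\Sigma/\Sigma,\quad \tau=t-a\phi,\quad \chi=\phi/a,$$

$$\sigma^0=d\tau+p^2d\chi,\qquad \sigma^3=d\tau-r^2d\chi .$$

The metric becomes $\gamma+\Sigma(dx^2/\Delta+dp^2/Y)$, where $\gamma=[-\Delta(\sigma^0)^2+Y(\sigma^3)^2]/\Sigma$, and its volume density is $\Sigma$. The standard expression for the mixed Ricci components along the Killing directions is then

$$-\frac1{2\Sigma}\Big[\partial_x(\Delta\gamma^{-1}\partial_x\gamma)+\partial_p(Y\gamma^{-1}\partial_p\gamma)\Big].$$

Let $v_0,v_3$ be dual to $\sigma^0,\sigma^3$. We have

$$\partial_x\sigma^0=0,\qquad \partial_x\sigma^3=h(\sigma^3-\sigma^0),\qquad \partial_xv_0=-\partial_xv_3=hv_3,$$

$$\Delta\gamma^{-1}\partial_x\gamma=(\Delta'-\Delta h)\,v_0\otimes\sigma^0+Yh\,v_0\otimes\sigma^3+\Delta h\,v_3\otimes(\sigma^3-\sigma^0).$$

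The corresponding $p$ expressions follow from the exchange $(x,\Delta,h,0)\leftrightarrow(p,Y,j,3)$. Differentiating, and passing to unit vectors $e_0\propto v_0$ and $e_3\propto v_3$, gives

$$2\Sigma(R_{00}+R_{33})=\Delta''+2-2\partial_x(\Delta h)-2Yh^2+2\partial_p(Yj)+2\Delta j^2,$$

$$|R_{03}|=\frac{\sqrt{\Delta Y}}{2\Sigma^2}\,\big|(r^2)''-2\big| .$$

The NEC along $e_0\pm e_3$ states that $R_{00}+R_{33}\ge2|R_{03}|$. Define

$$g=\frac{\sqrt\Delta}{r^2},\qquad F=g^2,\qquad E=(r^2)''-2 .$$

At $p=0$ we obtain the second inequality,

$$(r^4F')'\ \ge\ -2+\frac{4a^2(2r'^2-1)}{r^2}+2ag|E| . \tag{11}$$

The Kerr metric saturates both (10) and (11).

## 4. Horizon scale: the lower bound

We use two mass functions,

$$m=\frac{r^2+a^2-\Delta}{2r},\qquad \Phi=r^4F'+2r+\frac{4a^2}{r}.$$

The first is the function appearing in (1). At $a=0$, $\Phi/6$ is a close relative of the monotone mass of Yang and Lü [6]. By (10) and (11),

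$$\Phi'\ge2(r'-1)+4a^2(2r'^2-r'-1)/r^2\ge0 .$$

By (5), $m\to M$ and $\Phi\to6M$ at infinity.

Let $F_\mu=\Delta_\mu/r^4$, and let a dot denote $d/dr$. Then $r^4\dot F_\mu=6\mu-2r-4a^2/r$, so

$$r^4\big[F'-\dot F_\mu(r)\big]=\Phi-6\mu. \tag{12}$$

Outside the Kerr horizon, $F_\mu$ increases up to

$$r_m(\mu)=\tfrac12\big(3\mu+\sqrt{9\mu^2-8a^2}\big)\ge2\mu$$

and decreases afterwards.

**Monotonicity of $m$.** Take $x_1\ge x_H$ with $F'(x_1)\ge0$, and write $s=r(x_1)$. Integrate (11), using $2r'^2-1\ge r'^2$ and the fact that $r'$ is non-increasing. For $x\ge x_1$ this gives

$$r^4F'\ge s^4F'(x_1)-2(x-x_1)+4a^2r'\Big(\frac1s-\frac1r\Big).$$

Divide by $r^4$ and integrate from $x_1$ to infinity. By (10),

$$\int\frac{dx}{r^4}\ge\frac1{3s^3r'(x_1)},\qquad \int\frac{2(x-x_1)}{r^4}dx\le\frac1{3s^2},\qquad \int\frac{4r'}{r^4}\Big(\frac1s-\frac1r\Big)dx=\frac1{3s^4}.$$

Since $F(\infty)=0$, it follows that

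$$3r^2F+\frac{r^3F'}{r'}\le1-\frac{a^2}{r^2}\qquad\text{wherever }F'\ge0. \tag{13}$$

Because $2m=r+a^2/r-r^3F$, Eq. (13) says that $m'\ge0$ wherever $F'\ge0$.

At the horizon $F=0$ and $F'\ge0$, so (13) gives $r_H\ge a$. Hence $M_H\ge a$ and $r_H=r_+(M_H)$.

**Comparison with the Kerr metric of mass $M_H$.** Put

$$G=F-F_{M_H}(r)=2(M_H-m)/r^3 .$$

This vanishes at the horizon and at infinity. We show that $G\le0$.

First let $r\le r_m(M_H)$, and suppose $G>0$ at some point. If $F'\ge0$ there, then $G'=-2m'/r^3-3r'G/r<0$. If $F'<0$, then $G'=F'-r'\dot F_{M_H}<0$. So $G$ decreases wherever it is positive. As it starts from zero, it stays non-positive.

Now take $x_1$ with $r(x_1)>r_m(M_H)$. There are two cases.

- If $\Phi(x_1)\ge6M_H$, then (12) gives $F'\ge\dot F_{M_H}\ge r'\dot F_{M_H}$ for $x\ge x_1$. Thus $G$ is non-decreasing there, and $G(x_1)\le G(\infty)=0$.
- If $\Phi(x_1)<6M_H$, then $F'\le\dot F_{M_H}$ for $x\le x_1$. Integration by parts gives

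$$F(x_1)\le\int_{x_H}^{x_1}\frac{[F_{M_H}(r)]'}{r'}dx=\frac{F_{M_H}}{r'}\Big|_{x_1}+\int_{x_H}^{x_1}\frac{F_{M_H}\,r''}{r'^2}dx\le F_{M_H}(r(x_1)).$$

So $m\ge M_H$ everywhere. Letting $x\to\infty$ as well, we have

$$\Delta\le\Delta_{M_H}(r),\qquad a\le M_H\le M. \tag{14}$$

Substitution into (7) gives **the lower bound $S_{\rm Kerr}(M_H,a,\theta_i)\subseteq S$**.

Eq. (14) also yields $J\le M^2$ and the Penrose-type inequality $A_H\le8\pi(M^2+\sqrt{M^4-J^2})$. For static anti-de Sitter BHs, a Penrose inequality was derived from the NEC in [17].

## 5. Photon orbit scale: the upper bound

When $r=x$ and $m'\ge0$, the upper bound is immediate from $\Delta\ge\Delta_M$. For the general metric (4) no such pointwise estimate is available. We prove instead that

$$\Gamma(\nu)\ge\Gamma_M(\nu)\qquad\text{for }|\nu|\le a. \tag{15}$$

The main idea is to compare the two geometries at equal values of the function maximised in (8).

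**Differential inequalities.** Fix $0\le\nu\le a$ and define

$$\kappa=a^2-\nu^2,\qquad u=g-\frac{\nu}{r^2},\qquad T=-r^4gu',\qquad V=gT,\qquad B(r,u)=1-2\nu u-\frac{2\kappa}{r^2}.$$

Then $\Gamma(\nu)=\max u$. We have the identities

$$(r^4F')'=2g(r^4g')'+2r^4g'^2,\qquad (r^4u')'=(r^4g')'+\nu(2+E).$$

Since $a|E|+\nu E\ge0$, Eq. (11) gives

$$T'\le r^4g'(g'-u')+1-2\nu g-\frac{2a^2(2r'^2-1)}{r^2}.$$

With $g'=u'-2\nu r'/r^3$ this becomes

$$T'\le1-2\nu u-2\nu rr'u'-\frac{2\kappa(2r'^2-1)}{r^2}. \tag{16}$$

Hence $V'\le u'T+gB$. Wherever $V>0$, so that $u'<0$, it follows that

$$(V^2)'\le\frac{2u'}{g}\big(V^2-Br^4g^4\big). \tag{17}$$

For Kerr, (16) and (17) are equalities.

Choose any $\mu>M$ and put

$$T_\mu(r,u)=(1-2\nu u)r+\frac{2\kappa}{r}-3\mu ,\qquad\text{so that}\quad \partial_rT_\mu=B.$$

The definition of $\Phi$ gives

$$W\equiv T-T_\mu(r,u)=3\mu-\tfrac12\Phi-2\nu gr(r'-1). \tag{18}$$

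Thus $W=0$ for the Kerr metric of mass $\mu$, while for our metric $W\to3(\mu-M)>0$ at infinity.

**The comparison solution.** Consider $u_\mu(r)=(\sqrt{\Delta_\mu}-\nu)/r^2$. From $\sqrt{\Delta_\mu}\le r-\mu$ we get $\Gamma_\mu\le1/[4(\mu+\nu)]$. Consequently

$$2\nu u\le\tfrac14\quad\text{and}\quad B\ge\tfrac14\qquad\text{for } u\le\Gamma_\mu,\ r\ge2\mu. \tag{19}$$

At a critical point of $u_\mu$ one has $\dot F_\mu\le0$, so $r\ge r_m(\mu)\ge2\mu$. There $T=0$ and $\dot T=B>0$. The critical point is therefore unique, and beyond it $u_\mu$ falls from $\Gamma_\mu$ to 0 with negative derivative.

Let $\bar r(u)>2\mu$ be the inverse of this branch, defined for $0<u<\Gamma_\mu$. A bar denotes a Kerr quantity evaluated at $\bar r(u)$. In particular $\bar g=u+\nu/\bar r^2$ and $\bar T=T_\mu(\bar r,u)>0$. We need two estimates:

$$u\bar r\ge\tfrac12,\qquad \bar V^2\le\bar B\,\bar r^4\bar g^4. \tag{20}$$

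The first follows from $\dot u_\mu<0$, which reads $2u\bar r>(\bar r-\mu)/\sqrt{\bar\Delta}\ge1$.

For the second, put $d^2=\mu^2-a^2$ and $z=\bar r-\mu>\mu$. Since $0<\bar B\le1$ and $4\kappa/\bar r\le2a^2/\mu$,

$$\bar T=\bar B\bar r+\frac{4\kappa}{\bar r}-3\mu\le\bar B\Big(z-\frac{2d^2}{\mu}\Big)\le\bar B\Big(z-\frac{d^2}{z}\Big)\le\bar B\sqrt{z^2-d^2}=\bar B\,\bar r^2\bar g .$$

Multiplying by $\bar g$, squaring, and using $\bar B^2\le\bar B$ proves the estimate.

**Comparison for $\nu\ge0$.** Suppose that $\Gamma(\nu)<\Gamma_\mu(\nu)$. Wherever $u>0$ we may then define

$$\hat r=\max\{r,\bar r(u)\},\qquad D=V-\Big(u+\frac{\nu}{\hat r^2}\Big)T_\mu(\hat r,u).$$

The subtracted term is positive, by $\bar T>0$ and (19). So $D>0$ implies $V>0$.

At large $x$, Eq. (5) gives $\bar r=x-(\mu-M)+o(1)<r$, so $D=gW>0$. Let $(x_1,\infty)$ be the largest such interval on which $u>0$ and $D>0$. On it $u$ decreases, so $u(x_1)>0$. Since $u(x_H)\le0$, we must have $x_1>x_H$ and $D(x_1)=0$. We now estimate $D'$ on this interval.

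*Points with $r\ge\bar r$.* Here $D=gW$. By (16) and (10),

$$W'\le-(r'-1)\Big(1-2\nu u-\frac{2\nu T}{r\sqrt\Delta}\Big).$$

Since $r\ge2\mu$, we have $T\le W+(1-2\nu u)r$. By (20), $\sqrt\Delta=ur^2+\nu\ge\mu+\nu\ge2\nu$. Together with (19), these give

$$W'\le\frac{2\nu(r'-1)}{r\sqrt\Delta}\,W. \tag{21}$$

*Points with $r<\bar r$.* Here $D=V-\bar V$. From $u>0$ and (14),

$$\nu<\sqrt\Delta\le r-M_H\le r-\nu .$$

Thus $r>2\nu$, and (20) gives $ur\bar r\ge\nu$. Therefore

$$\bar r\bar g-rg=(\bar r-r)\Big(u-\frac{\nu}{r\bar r}\Big)\ge0 .$$

Also $B\le\bar B$ and $\bar B>0$, so $Br^4g^4\le\bar B\bar r^4\bar g^4$. Subtracting the Kerr equality from (17) gives

$$(V^2-\bar V^2)'\le2u'\Big[\frac{V^2-\bar V^2}{g}+\big(\bar V^2-\bar B\bar r^4\bar g^4\big)\Big(\frac1g-\frac1{\bar g}\Big)\Big]\le0. \tag{22}$$

The last step uses $u'<0$, $D>0$, $g\ge\bar g$ and (20).

On $[x_1,x_1+1]$ the function $D$ is Lipschitz, while $g$ and $V+\bar V$ are positive and $C^1$. Eqs. (21) and (22) therefore give $D'\le CD$ almost everywhere, for some constant $C$. As $D(x_1)=0$, Grönwall's inequality forces $D\le0$, a contradiction.

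Hence $\Gamma(\nu)\ge\Gamma_\mu(\nu)$ for every $\mu>M$. Letting $\mu\to M$ proves (15) for $0\le\nu\le a$.

**Comparison for $\nu<0$.** Let $F$ attain its maximum at $x_0$. The case $\nu=0$ shows that $F(x_0)\ge F_M(r_m(M))$. Since $\Phi\le6M$, Eq. (12) gives $F'\le\dot F_M(r)$ everywhere. At $x_0$ this implies $r(x_0)\le r_m(M)$.

Let $\sqrt{F_M}+|\nu|/r^2$ attain its maximum $\Gamma_M(\nu)$ at $r_*\ge r_+(M)$. By (14), $r_*\ge r_H$.

- If $r(x_0)\le r_*$, both terms of $\sqrt F+|\nu|/r^2$ at $x_0$ are at least their Kerr values at $r_*$.
- If $r(x_0)>r_*$, take $x_*<x_0$ with $r(x_*)=r_*$. On $[x_*,x_0]$ we have $[F-F_M(r)]'\le(1-r')\dot F_M\le0$. The difference is non-negative at $x_0$, so $F(x_*)\ge F_M(r_*)$.

In both cases (15) follows.

Finally, take any point on the edge of the Kerr shadow of mass $M$. By (9) and (15),

$$\varrho\,\Gamma(c/\varrho)\ge\varrho\,\Gamma_M(c/\varrho)=1 .$$

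The point thus lies on or outside the edge of $S$. This holds in every direction $\psi$, which proves **the upper bound $S\subseteq S_{\rm Kerr}(M,a,\theta_i)$** and completes the proof of (3). The Kerr metric attains both bounds.

## 6. Shadow size: two concentric circles

It remains to bound the Kerr shadow itself. Take mass 1 and $a<1$; the case $a=1$ follows by continuity of (7). Write

$$b=a\sin\theta_i,\qquad y=b\cos\psi,\qquad z=r-1,\qquad d^2=1-a^2 .$$

The maximum in (7) occurs at a double root $r>r_+$ of $\mathcal R$, so

$$\varrho^2=\frac{4r^2\Delta}{z^2},\qquad c=\frac{2r\Delta}{z}-r^2 .$$

Condition (9) becomes

$$4\Delta-rz^2=4a^2-r(r-3)^2\ge0. \tag{23}$$

For $r>1$ this defines an interval whose left end $r_p\in(r_+,3]$ is the prograde circular photon orbit.

Let $\ell$ be the distance from an edge point to $P=(-2a\sin\theta_i,0)$. Using $\Delta=z^2-d^2$, we find

$$\ell^2=\varrho^2+6\varrho y+9b^2=27-3a^2\cos^2\theta_i-(r-3)^2\Big(2+\frac{d^2}{z^2}\Big). \tag{24}$$

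Hence $\ell^2\le27-3a^2\cos^2\theta_i$.

The right side of (24) increases for $1<r<3$ and decreases for $r>3$. The maximising radius in (7) is monotone in $y$, because the ratio there is linear in $y$ with a slope that decreases with $r$. So $\ell$ attains its minimum at $y=b$ or $y=-b$.

At these two points $\ell=|\varrho+3y|$ and $r^2+a^2\cos^2\theta_i=\Delta-y^2+2r$. The arithmetic–geometric mean inequality then gives

$$\varrho+3y=2(\sqrt\Delta+y)+\frac{2r}{\sqrt\Delta+y}-\sqrt\Delta\ \ge\ 4\sqrt r-\sqrt\Delta .$$

The derivative of the last expression, $2/\sqrt r-z/\sqrt\Delta$, is non-negative by (23). Its value at $r_p$ is therefore a lower bound:

$$\ell\ge L\equiv\tfrac12\sqrt{r_p}\,(9-r_p)\ge4 .$$

The positivity of $\varrho+3y$ at $y=-b$ also shows that $P$ lies inside the shadow. Using $4a^2=r_p(3-r_p)^2$ and $a^2/r_p\le a^2/r_+=2-r_+$, we get

$$L^2=27-a^2\Big(\frac{12}{r_p}-1\Big)\ge27-\frac{27}{2}(2-r_+)=\frac{27}{4}(r_+^2+a^2).$$

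The point $P$ does not depend on the mass. Restoring units and applying (3), we find that **the shadow of every metric (4) obeying the NEC lies between two circles centred at $P$**, with radii

$$R_{in}=\max\Big\{4M_H,\ \tfrac{3\sqrt3}{2}R_H\Big\},\qquad R_{out}=\sqrt{27M^2-3a^2\cos^2\theta_i}. \tag{25}$$

The half-width in any direction lies between these radii, which proves (2) at all spins and inclinations. For the area,

$$\frac{27}{16}A_H\le A_{sh}\le\pi\big(27M^2-3a^2\cos^2\theta_i\big). \tag{26}$$

The Schwarzschild metric saturates both sides.

## 7. Extended gravity: allowed deviations from GR

For the series (1), with $C_2=q$, Eq. (11) reduces to $2m'-rm''\ge0$. This is the condition

$$\sum_{n\ge2}(n-1)(n+2)\frac{C_n}{r^n}\ge0\qquad(r\ge r_H). \tag{27}$$

At the order kept in [1] it reads $2qr+5C_3\ge0$. Three conclusions of [1] can now be made exact.

The first concerns shadows of equal size and different shape. By (3), the area over which $S$ differs from the Kerr shadow with the same $M$, $a$ and $\theta_i$ equals the difference of their areas. Under the NEC, equal area therefore means identical shape. The example with a 2% distortion in [1] has $q=0.17$ and $C_3=-0.5$ in units $M=1$, and it violates (27) from the horizon out to $r\approx7.35$.

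The second concerns shadows of radius below $4M$. By (25), a half-width $R$ in any direction implies

$$a\le M_H\le R/4,\qquad A_H\le\tfrac{16\pi}{27}R^2 .$$

A shadow with $R<4M$ therefore requires an excess mass $M-M_H\ge M-R/4$.

The third concerns objects with a horizon but no shadow. Eq. (7) gives $\varrho(\psi)>0$ without any energy condition, so no such object exists in the class (4)–(5). This agrees with the light-ring theorem of Cunha and Herdeiro [18].

The use of the NEC alone matters for scalar-tensor models. Consider Brans–Dicke gravity with $\omega>-3/2$, or metric $f(R)$ gravity with $f'>0$. The Einstein-frame metric obeys the NEC for any scalar potential, provided the other matter does, although the weak and strong conditions may fail. A regular conformal transformation leaves the shadow unchanged. The bounds therefore apply whenever the Einstein-frame metric has the form (4)–(5), with $M$ and $A_H$ measured in that frame.

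For observations, (25) gives a test that needs neither the spin nor the inclination. The fractional deviation $\delta$ of the shadow diameter from $6\sqrt3M$ must satisfy $\delta\le0$. The published values for Sgr A* are $-0.08\pm0.09$ and $-0.04^{+0.09}_{-0.10}$, depending on the mass calibration [3], and both are compatible with this. A significantly positive $\delta$ would exclude all NEC-respecting metrics of this class at once.

## 8. Conclusions

We have replaced the finite-order shadow estimates of [1] by sharp bounds that hold for two arbitrary metric functions, at every spin and inclination.

At the horizon scale, the NEC implies $a\le M_H\le M$, and the shadow contains that of the Kerr BH with the same horizon area and rotation parameter. At the photon orbit scale, the shadow is contained in that of the Kerr BH with the same mass and angular momentum. The circles (25) then give the size inequalities (2) and the area inequalities (26).

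The proofs rely on the separable form (4), which rotating solutions of extended theories need not have. The conjectures of [7,11] remain open for general stationary BHs. We have also not treated the photon orbit radius that enters the full chain of [11]; its lower bound is known to fail under the weak energy condition even without rotation [6].
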